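# Localized and complete resonance from one orthogonality identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Nguyen proved that a ball of negative-index material shows localized resonance with bounded power in a Dirichlet problem, and complete resonance in the whole plane. We give a short proof of both theorems. After the exterior field is reflected into the ball, the indefinite equation splits along the orthogonal decomposition of $H^1$ into $H^1_0$ and the harmonic functions. One test function then gives an inequality from which the first theorem follows, in every dimension. The same splitting gives the solution of the second problem in closed form.

## 1. The theorems

Let $d\ge2$ and $R>1$, and let $B_r\subset\mathbb R^d$ be the ball of radius $r$ centred at $0$. Put
$$B=B_1,\qquad D=B_{1/R},\qquad F(x)=x/|x|^2 .$$
For $0\le\delta<1$ let
$$\varepsilon_\delta=-1+i\delta\ \text{ in }B,\qquad \varepsilon_\delta=|x|^{4-2d}\ \text{ outside }B .$$
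The exterior coefficient is the one written $(F^{-1})_*I$ in [1]. Let $\mathcal H$ be the space of harmonic functions in $H^1(B)$. For a function $\psi$ on $B$, its *even extension* $\psi^e$ equals $\psi$ in $B$ and $\psi\circ F$ outside $B$. All equations are understood weakly.

### The Dirichlet problem

Given $g\in H^{1/2}(\partial B_R)$, consider
$$\operatorname{div}(\varepsilon_\delta\nabla u)=0\ \text{ in }B_R,\qquad u=g\ \text{ on }\partial B_R. \tag{1}$$
For $\delta>0$ it has a unique solution $u_\delta\in H^1(B_R)$, by the Lax–Milgram theorem.

Let $v\in H^1(D)$ be the harmonic function with trace $g\circ F$. Following [1], $g$ is *compatible* if some harmonic $w\in H^1(B\setminus\overline D)$ satisfies $w=v$ and $\partial_\nu w=\partial_\nu v$ on $\partial D$. Gluing $v$ and $w$ shows that this means exactly:
$$v=V|_D\quad\text{for some }V\in\mathcal H .$$
By analyticity there is at most one such $V$.

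**Theorem A (localized resonance).** The following hold as $\delta\to0^+$.

**(a)** For every $g$, we have $u_\delta\to v$ strongly in $H^1(D)$ and $\delta\int_{B_R}|\nabla u_\delta|^2\to0$.

**(b)** If $g$ is not compatible, then $\|u_\delta\|_{H^1(B_R)}\to\infty$.

**(c)** If $g$ is compatible, then $(u_\delta)$ is bounded in $H^1(B_R)$ and converges strongly there to $V^e$. This limit is the unique $H^1(B_R)$ solution of (1) with $\delta=0$.

**(d)** For each $\alpha\in(0,\frac12)$ there is a $g$ such that
$$0<\liminf_{\delta\to0}\delta^{2\alpha}\int_{B_R}|\nabla u_\delta|^2\le\limsup_{\delta\to0}\delta^{2\alpha}\int_{B_R}|\nabla u_\delta|^2<\infty .$$

### The problem in the plane

Let $d=2$. Let $f\in L^2(\mathbb R^2)$ have compact support in $\mathbb R^2\setminus B$ and satisfy $\int f=0$. For $\delta>0$, let $u_\delta\in H^1_{\rm loc}(\mathbb R^2)$ solve
$$\operatorname{div}(\varepsilon_\delta\nabla u_\delta)=f\ \text{ in }\mathbb R^2,\qquad u_\delta(x)\to0\ \text{ as }|x|\to\infty. \tag{2}$$
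This includes the solution in the weighted space used in [1].

Put $\tilde f=F_*f=|x|^{-4}f\circ F$ in $B$. This function vanishes near $0$ and has mean zero. Hence the Neumann problem
$$\Delta W=\tilde f\ \text{ in }B,\qquad \partial_\nu W=0\ \text{ on }\partial B \tag{3}$$
has a solution in $H^1(B)$, unique up to a constant. Following [1], $f$ is *compatible* if (3) has a solution $w$ that also vanishes on $\partial B$.

**Theorem B (complete resonance).**

**(a)** If $f$ is compatible, then $u_\delta=-w(0)$ in $B$ and $u_\delta=w\circ F-w(0)$ outside $B$.

**(b)** If $f$ is not compatible, then for every nonempty open $O\subset\mathbb R^2$, the limit $\lim_{\delta\to0}\delta^2\int_O|\nabla u_\delta|^2$ exists and lies in $(0,\infty)$.

## 2. Previous work and what is new

These results are due to H.-M. Nguyen and L. H. Nguyen [1, Theorems 1 and 2], in a slightly weaker form. There $d=2,3$, the convergences in A(a) and A(c) are weak, the power in A(a) is shown to be bounded, and B(b) is stated with a lower and an upper limit. I know of no other complete proof.

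The proof of the first theorem in [1] has two lemmas and six steps, and uses two separate methods.

- Parts (b) and (c) come from reflected transmission conditions, uniqueness for a Cauchy problem, and an $O(1/\delta)$ resolvent bound.
- Parts (a) and (d) come from solving the transmission problem mode by mode and estimating three series. This is written out for $d=2$ and indicated for $d=3$.

The second theorem uses a further mode-by-mode calculation.

**What is new** is the proof. Theorem A is deduced from the single identity (8) below and its consequence (9), by choosing a harmonic comparison function $P$. We solve no transmission system, compute no Fourier coefficient of $u_\delta$, and need no resolvent bound. All dimensions are treated at once. Theorem B needs no series or estimates.

The sharper conclusions come at no extra cost. In particular, the power in (1) *always* tends to zero, so (d) fails for $\alpha=\frac12$. For $d=2$ these refinements could also be extracted from the series in [1].

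The ingredients have the following antecedents.

- Comparing a field with its reflection is Nguyen's technique [2], also used in [1]. Reflected test functions are standard in T-coercivity [3].
- Nguyen [4] combines reflection with the Dirichlet principle to prove well-posedness, under hypotheses that exclude the exactly complementary media considered here.
- Kohn, Lu, Schweizer and Weinstein [5] bound the power by comparison functions, and prove that it blows up in a version of (2). They remark that their method does not seem to give simple proofs of localization.
- The passage from (8) to (9) is the usual argument of Céa's lemma. The use we make of (9) is familiar from the regularization of ill-posed Cauchy problems; see for example [6].

## 3. Notation and standard facts

Write
$$(a,b)=\int_B\nabla a\cdot\nabla\bar b,\qquad \|a\|=\|\nabla a\|_{L^2(B)},\qquad \|a\|_D=\|\nabla a\|_{L^2(D)} .$$
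Constants $C$ depend only on $d$ and $R$, and in part (d) also on $\alpha$.

We use Poincaré's inequality, a bounded extension operator $E:H^1(D)\to H^1_0(B)$, and the following textbook facts.

**Dirichlet's principle.** We have $H^1(B)=H^1_0(B)\oplus\mathcal H$, and the two summands are orthogonal for $(\cdot,\cdot)$.

**Taylor expansion** (see [7, Chapters 1 and 5]). Let $h\in H^1(B_r)$ be harmonic, and let $h_n$ be its homogeneous Taylor term of degree $n$ at $0$. The $h_n$ are harmonic polynomials, their gradients are orthogonal in $L^2(B_r)$, and $h=\sum h_n$ in $H^1(B_r)$.

Finally, $DF(x)$ is $|x|^{-2}$ times an orthogonal matrix, so $|\det DF|=|x|^{-2d}$. For open $\omega\subset B\setminus\{0\}$, a change of variables therefore gives
$$\int_{F(\omega)}|x|^{4-2d}\,\nabla(a\circ F)\cdot\nabla\overline{(b\circ F)}=\int_\omega\nabla a\cdot\nabla\bar b. \tag{4}$$

## 4. Proof of Theorem A

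### The identity

Let $u\in H^1(B_R)$ solve (1), with $0\le\delta<1$. Put $p=u|_B\in\mathcal H$. Let $q$ equal $u\circ F$ in $B\setminus\overline D$ and $v$ in $D$. The traces match on $\partial D$, so $q\in H^1(B)$. Since $F$ fixes $\partial B$, the difference $z=q-p$ lies in $H^1_0(B)$. Thus
$$u=p\ \text{ in }B,\qquad u=(p+z)\circ F\ \text{ in }B_R\setminus B,\qquad p+z=v\ \text{ in }D. \tag{5}$$
In particular,
$$\|p\|\le\|\nabla u\|_{L^2(B_R)}\le C(\|p\|+\|z\|). \tag{6}$$

If $\psi\in H^1(B)$ vanishes in $D$, then $\psi^e\in H^1_0(B_R)$. Testing (1) with $\psi^e$ and using (4) gives
$$0=(q,\psi)+(-1+i\delta)(p,\psi)=(z+i\delta p,\psi). \tag{7}$$

Now take any $P\in\mathcal H$ and put $Z=E(v-P|_D)\in H^1_0(B)$. By (5), the function $\psi=(z-Z)+(p-P)$ vanishes in $D$. Insert it in (7). The cross terms vanish by Dirichlet's principle, and we get
$$\|z\|^2+i\delta\|p\|^2=(z,Z)+i\delta(p,P). \tag{8}$$

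Let $N=(\|z\|^2+\delta\|p\|^2)^{1/2}$. The left side of (8) has modulus at least $N^2/\sqrt2$. By Cauchy–Schwarz, the right side has modulus at most $N(\|Z\|^2+\delta\|P\|^2)^{1/2}$. Since $E$ is bounded and $z\in H^1_0(B)$, it follows that
$$\boxed{\ \|z\|_{H^1(B)}+\sqrt\delta\,\|p\|\le C\big(\|v-P\|_{H^1(D)}+\sqrt\delta\,\|P\|\big)\quad\text{for all }P\in\mathcal H.\ } \tag{9}$$

From now on $p$ and $z$ are the functions associated with $u_\delta$, unless stated otherwise.

### Part (a)

Take for $P$ a Taylor polynomial of $v$. As $\delta\to0$, the right side of (9) tends to $C\|v-P\|_{H^1(D)}$, which is arbitrarily small when the degree is large. Hence
$$z\to0\ \text{ in }H^1(B),\qquad \sqrt\delta\,\|p\|\to0 . \tag{10}$$
By (5) and (6), this proves (a).

### Part (b)

Suppose that $\|p\|$ is bounded along some sequence $\delta\to0$. Since $p\to v$ in $H^1(D)$, Poincaré's inequality bounds $p$ in $H^1(B)$ along that sequence. So weak limit points exist, and each one lies in $\mathcal H$ and equals $v$ in $D$. Thus $g$ is compatible.

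If $g$ is not compatible, we therefore have $\|p\|\to\infty$. This proves (b).

### Part (c)

Take $P=V$, so that $Z=0$. The imaginary part of (8) reads
$$\|p\|^2=\operatorname{Re}(p,V).$$
Hence $\|p\|\le\|V\|$. Also $z$ is bounded in $H^1(B)$ by (9), so $(u_\delta)$ is bounded by (5) and Poincaré's inequality.

By the argument for (b) and the uniqueness of $V$, we have $p\rightharpoonup V$ in $H^1(B)$. Consequently
$$\|p-V\|^2=\|V\|^2-\operatorname{Re}(p,V)\to0 .$$
Together with (5) and (10), this gives $u_\delta\to V^e$ in $H^1(B_R)$. Passing to the limit in (1) shows that $V^e$ solves it with $\delta=0$.

For any solution with $\delta=0$, identity (8) with $P=V$ and $Z=0$ gives $z=0$. Then $p=v$ in $D$, so $p=V$ and the solution is $V^e$.

### Part (d)

By scaling, a homogeneous polynomial $h$ of degree $n$ satisfies
$$\|h\|=R^{\,n+d/2-1}\|h\|_D. \tag{11}$$
For $n\ge1$, let $v_n$ be a multiple of $(x_1+ix_2)^n$ with $\|v_n\|=R^{2\alpha n}$. It is harmonic and has mean zero on $D$. So (11) and Poincaré's inequality give $\|v_n\|_{H^1(D)}\le CR^{(2\alpha-1)n}$. Since $2\alpha<1$, the series $v=\sum_{n\ge1}v_n$ converges in $H^1(D)$. Take $g=v\circ F$ on $\partial B_R$.

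Let $m$ be the integer with $R^m\le\delta^{-1/2}<R^{m+1}$. Apply (9) with $P=v_1+\dots+v_m$. Summing the two geometric series bounds its right side by $CR^{(2\alpha-1)m}$. Hence
$$\|z\|\le CR^{(2\alpha-1)m},\qquad \|p\|\le CR^{2\alpha m}. \tag{12}$$

For the lower bound, let $p_n$ be the Taylor term of $p$ of degree $n\ge1$. Then $v_n-p_n$ is the corresponding term of $z|_D=v-p$. Orthogonality gives $\|p_n\|\le\|p\|$ and $\|v_n-p_n\|_D\le\|z\|$. By (11) and (12),
$$R^{2\alpha n}=\|v_n\|\le\|p_n\|+\|v_n-p_n\|\le\|p\|+C_1R^{n}R^{(2\alpha-1)m},$$
with $C_1$ independent of $n$ and $\delta$. For $n=m-k\ge1$ this reads
$$\|p\|\ge\big(R^{-2\alpha k}-C_1R^{-k}\big)R^{2\alpha m}.$$
Since $2\alpha<1$, we can fix $k$ so large that the bracket is positive.

By (6) and (12), for all small $\delta$ the norm $\|\nabla u_\delta\|_{L^2(B_R)}$ is then comparable to $R^{2\alpha m}$, and hence to $\delta^{-\alpha}$. This proves (d). ∎

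**Remark.** Since $z=v-p$ in $D$, inequality (9) says that $u_\delta|_B$ minimizes
$$P\mapsto\|v-P\|_{H^1(D)}^2+\delta\|P\|^2\qquad(P\in\mathcal H)$$
up to a constant factor. This is the Tikhonov functional for continuing $v$ harmonically from $D$ to $B$. It explains the localization: a regularized continuation always converges on $D$, and stays bounded on $B$ exactly when a true continuation exists.

## 5. Proof of Theorem B

Fix a solution $W$ of (3) and decompose it as
$$W=Z+P,\qquad Z\in H^1_0(B),\quad P\in\mathcal H .$$
Choose the free constant so that $P(0)=0$. Then $f$ is compatible if and only if $P=0$, and in that case $w=Z$.

As before, put $p=u_\delta|_B\in\mathcal H$, $q=u_\delta\circ F$ and $z=q-p$. The function $q$ is harmonic in a punctured disc about $0$ and tends to $0$ at $0$. The singularity is therefore removable, so $q\in H^1(B)$, $q(0)=0$ and $z\in H^1_0(B)$.

If $\psi\in H^1(B)$ vanishes near $0$, then $\psi^e$ has compact support. Testing (2) with it gives, as in (7),
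$$(z+i\delta p,\psi)=-\int_B\tilde f\,\bar\psi .$$
This also holds for $\psi$ supported in a small disc about $0$, because there $z+i\delta p$ is harmonic and $\tilde f=0$. By a cutoff, it holds for every $\psi\in H^1(B)$.

Thus $z+i\delta p$ solves (3), so it equals $Z+P$ plus a constant. Comparing components in $H^1_0(B)\oplus\mathcal H$ and using $q(0)=0$, we obtain $z=Z$ and $p=P/(i\delta)-Z(0)$. That is,
$$u_\delta=\frac{P^e}{i\delta}+U,\qquad 
U=\begin{cases}-Z(0)&\text{in }B,\\ Z\circ F-Z(0)&\text{outside }B.\end{cases} \tag{13}$$

If $f$ is compatible, then $P=0$ and $Z=w$, so (13) is statement (a).

Otherwise $P$ is a nonconstant harmonic function. By (4), both $\nabla U$ and $\nabla P^e$ lie in $L^2(\mathbb R^2)$. Hence (13) gives
$$\lim_{\delta\to0}\delta^2\int_O|\nabla u_\delta|^2=\int_O|\nabla P^e|^2<\infty .$$
By analyticity, $\nabla P$ cannot vanish on a nonempty open subset of $B$. So $\nabla P^e$ cannot vanish on $O$, and the limit is positive. This proves (b). ∎
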